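\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\rH}{\mathrm H}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
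\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Duality and reconstruction]{Duality on derived categories and reconstruction of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the derived category, together with the functor of taking duals, determines a smooth complex projective variety of dimension at most two, and that this fails in every higher dimension. For hyperk\"ahler fourfolds of $K3^{[2]}$-type, the same datum is a complete birational invariant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A smooth complex projective variety $X$ can be recovered from its bounded derived category $D^b(X)$ when $K_X$ or $-K_X$ is ample \cite{BO}, but not in general \cite{Muk81}. It can always be recovered from $D^b(X)$ together with the tensor product \cite{Bal02}. Between these two structures lies a third, the category with its duality
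$$
\bD_X: D^b(X)^{\mathrm{op}}\to D^b(X), \qquad E\mapsto E^\vee=R\mathcal Hom(E,\cO_X).
$$
This is the structure from which Witt groups and Hermitian K-theory are built \cite{Bal00}, \cite{Sch}.

In this paper we ask whether $(D^b(X),\bD_X)$ determines $X$. Call an equivalence $\Phi:D^b(X)\to D^b(Y)$ {\em self-dual} if $\Phi\circ\bD_X\simeq \bD_Y\circ\Phi$. The closest earlier work known to us is \cite{HT23}, which treats equivalences of K3 surfaces that commute with the composite of duality and a nontrivial involution. We know of no earlier treatment of the reconstruction problem, and we answer it in every dimension.

There are nonisomorphic derived equivalent surfaces of three kinds: K3, abelian, and elliptic \cite{BM}, \cite{Kaw}. Duality separates them all. In Section~\ref{sect:surf} we prove that
\begin{itemize}
\item varieties of dimension at most two related by a self-dual equivalence are isomorphic (Theorem~\ref{theo:surf}).
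\end{itemize}

In dimension three, flops give further equivalences. The standard ones come from {\em windows}, i.e., intervals of weights for a one-parameter subgroup \cite{Seg}, \cite{HL}, \cite{BFK}. Duality reverses weights, so it preserves a window only when the interval is centered at zero. The window of the Atiyah flop consists of two integers and cannot be centered. In Sections~\ref{sect:odd} and \ref{sect:three} we instead pass through orbifolds, in such a way that every window has odd length. This connects two different crepant resolutions of the singularity $\frac1{23}(1,3,19)$, and shows that
\begin{itemize}
\item every birational class of threefolds contains arbitrarily many pairwise nonisomorphic smooth projective models related by self-dual equivalences (Theorem~\ref{theo:three}).
\end{itemize}

We then turn to hyperk\"ahler fourfolds. Birational ones are derived equivalent \cite{Kaw}, \cite{Nam}, but the converse is false \cite{ADM16}. Taking duality into account restores it. In Sections~\ref{sect:flop} and \ref{sect:hk} we show that
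\begin{itemize}
\item projective fourfolds of $K3^{[2]}$-type are birational if and only if they are related by a self-dual equivalence (Theorem~\ref{theo:hk});
\item in every dimension $\ge 4$ there are infinitely many pairwise nonisomorphic varieties related by self-dual equivalences (Theorem~\ref{theo:inf}).
\end{itemize}
We do not know whether a self-dual equivalence always forces birationality; see Section~\ref{sect:post}.

\section{Results on derived equivalences}
\label{sect:recall}

We work over $\bC$. Functors are derived, and equivalences are exact and $\bC$-linear. The letters $X$ and $Y$ denote smooth connected projective varieties, and $\pi_X,\pi_Y$ the projections from $X\times Y$. Every equivalence $D^b(X)\to D^b(Y)$ has the form
$$
\Phi_{\cK}(E)=\pi_{Y*}(\pi_X^*E\otimes \cK)
$$
for a kernel $\cK\in D^b(X\times Y)$, unique up to isomorphism \cite{Orl97}. Its existence implies $\dim X=\dim Y$.

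\subsection*{Images of points}

\begin{prop}[Bondal--Orlov, Bridgeland] \cite[Props.~7.1, 7.11]{Huy}
\label{prop:crit}
The functor $\Phi=\Phi_{\cK}$ is an equivalence if and only if, for all $x,x'\in X$,
\begin{itemize}
\item $\Hom(\Phi(\cO_x),\Phi(\cO_x))=\bC$;
\item $\Ext^i(\Phi(\cO_x),\Phi(\cO_{x'}))=0$ unless $x=x'$ and $0\le i\le \dim X$;
\item $\Phi(\cO_x)\otimes\omega_Y\simeq\Phi(\cO_x)$.
\end{itemize}
\end{prop}

\begin{prop} \cite{Kaw}, \cite[Lem.~6.9, Cor.~6.14]{Huy}
\label{prop:point}
Suppose that an equivalence $D^b(X)\to D^b(Y)$ takes some $\cO_x$ to a shift of some $\cO_y$. Then there are a smooth projective variety $W$ and birational morphisms $a:W\to X$ and $b:W\to Y$ such that $a^*K_X$ and $b^*K_Y$ are numerically equivalent.
\end{prop}

\subsection*{Partners of surfaces}

\begin{prop} \cite{BM}, \cite[Thm.~1.6]{Kaw}
\label{prop:class}
Let $X$ and $Y$ be nonisomorphic derived equivalent surfaces. Then one of the following holds:
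\begin{itemize}
\item both are K3 surfaces;
\item both are abelian surfaces;
\item $Y$ has a relatively minimal elliptic fibration, and $K_Y$ is numerically a nonzero rational multiple of the fiber.
\end{itemize}
\end{prop}

\subsection*{Windows}

Let a torus $G$ act on a smooth quasi-projective variety $U$, and let $\lambda$ be a one-parameter subgroup with fixed locus $Z$. For $I\subset\bZ$, let
$$
\cW_I\subset D^b([U/G])
$$
be the full subcategory of complexes $F$ such that all $\lambda$-weights of the cohomology sheaves of the derived restriction $F|_Z$ lie in $I$. The {\em attracting set} of a component of $Z$ consists of the points $u$ for which $\lim_{t\to0}\lambda(t)u$ exists and lies in that component.

\begin{prop} \cite[Lem.~2.9, Thm.~2.10]{HL}
\label{prop:window}
Assume that the attracting set of each component of $Z$ is closed, and let $S$ be the union of these sets. Assume that the weight of $\lambda$ on $\det N_{S/U}|_Z$ has constant absolute value $\eta$. If $I$ consists of $\eta$ consecutive integers, then restriction
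$$
\cW_I\longrightarrow D^b([(U\setminus S)/G])
$$
is an equivalence.
\end{prop}

\section{Generalities concerning duality}
\label{sect:gen}

\begin{defi}
An equivalence $\Phi:D^b(X)\to D^b(Y)$ is {\em self-dual} if there is an isomorphism of functors
$$
\Phi\circ\bD_X\simeq\bD_Y\circ\Phi.
$$
When such an equivalence exists we write $X\approx Y$. We use the same terminology for smooth quotient stacks.
\end{defi}

Composites and inverses of self-dual equivalences are self-dual, so $\approx$ is an equivalence relation. Since equivalences commute with Serre functors, the Grothendieck--Serre duality $R\mathcal Hom(-,\omega_X[\dim X])$ leads to the same notion.

The following reformulation appears in \cite[\S 7]{HT23} for K3 surfaces with involution.

\begin{prop}
\label{prop:kernel}
Let $n=\dim X$. An equivalence $\Phi_{\cK}$ is self-dual if and only if
\begin{equation}
\label{eq:kernel}
\cK\simeq\cK^\vee\otimes\pi_X^*\omega_X[n].
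\end{equation}
\end{prop}

\begin{proof}
Grothendieck duality for $\pi_Y$ gives, functorially in $E$,
$$
\bigl(\pi_{Y*}(\pi_X^*E^\vee\otimes\cK)\bigr)^\vee\simeq
\pi_{Y*}\bigl(\pi_X^*E\otimes\cK^\vee\otimes\pi_X^*\omega_X[n]\bigr).
$$
Thus the right side of \eqref{eq:kernel} is the kernel of $\bD_Y\circ\Phi_{\cK}\circ\bD_X$. The claim follows from uniqueness of kernels.
\end{proof}

\begin{coro}
\label{coro:prod}
If $X\approx Y$, then $X\times T\approx Y\times T$ for every smooth projective variety $T$.
\end{coro}

Indeed, the structure sheaf of the diagonal of $T$ satisfies \eqref{eq:kernel}, and this condition passes to exterior products.

\begin{coro}
\label{coro:sign}
Suppose that $X$ and $Y$ have trivial canonical bundles and even dimension $n$. Then the cohomological transform of a self-dual equivalence commutes with the involution of even cohomology that acts by $(-1)^j$ on $\rH^{2j}$.
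\end{coro}

\begin{proof}
Here $\cK\simeq\cK^\vee[n]$, so $\operatorname{ch}_i(\cK)=0$ for odd $i$. Since $c_1=0$, the Todd class of $X\times Y$ lies in degrees divisible by four. Hence so does the Mukai vector of $\cK$. Its component of degree $4m$ maps $\rH^{2j}(X)$ to $\rH^{2(j+2m-n)}(Y)$.
\end{proof}

\begin{rema}
In Hermitian K-theory one also requires the isomorphism $\Phi\circ\bD_X\simeq\bD_Y\circ\Phi$ to be compatible with biduality. Our positive results do not use this, and our examples satisfy it. Indeed, the requirement is that the isomorphism \eqref{eq:kernel} equal its transpose. As $\cK$ is simple, the two differ by a scalar. In each example, $\cK$ restricts over nonempty open subsets of $X$ and $Y$ to the structure sheaf of the graph of an isomorphism. There the scalar is the same as for the identity functor, namely $1$.
\end{rema}

\section{Surfaces}
\label{sect:surf}

We begin with abelian varieties, of any dimension.

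\begin{prop}
\label{prop:ab}
Let $A$ and $B$ be abelian varieties with $A\approx B$. Then $A\simeq B$.
\end{prop}

\begin{proof}
Regard $(a,L)\in A\times\Pic^0(A)$ as the autoequivalence $E\mapsto L\otimes t_{a*}E$. By \cite{Orl02}, conjugation by an equivalence $\Phi$ gives an isomorphism of abelian varieties
$$
A\times\Pic^0(A)\stackrel{\sim}{\longrightarrow}B\times\Pic^0(B).
$$
Conjugation by duality acts on either side by $(a,L)\mapsto(a,L^{-1})$. If $\Phi$ is self-dual, the isomorphism commutes with these involutions. It therefore identifies the identity components of their fixed loci, which are $A$ and $B$.
\end{proof}

\begin{theo}
\label{theo:surf}
If $X\approx Y$ and $\dim X\le 2$, then $X\simeq Y$.
\end{theo}

\begin{proof}
Derived equivalent curves are isomorphic \cite[Cor.~5.46]{Huy}. So let $\Phi$ be a self-dual equivalence of surfaces. It suffices to treat the three cases of Proposition~\ref{prop:class}, and the abelian case is Proposition~\ref{prop:ab}.

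For K3 surfaces, $\Phi$ induces a Hodge isometry of the integral Mukai lattices. By Corollary~\ref{coro:sign}, it restricts to a Hodge isometry
$$
\rH^2(X,\bZ)\stackrel{\sim}{\longrightarrow}\rH^2(Y,\bZ),
$$
and the Torelli theorem gives $X\simeq Y$.

In the elliptic case, choose a smooth fiber $F\subset Y$, a point $y\in F$, and a point $x$ in the support of $\Phi^{-1}(\cO_y)$. Put $E=\Phi(\cO_x)$. The support of $E$ contains $y$, and it is connected because $E$ is simple. Each cohomology sheaf $\cH^i$ of $E$ satisfies
\begin{equation}
\label{eq:omega}
\cH^i\otimes\omega_Y\simeq\cH^i.
\end{equation}
Let $C$ be an irreducible curve in the support of $\cH^i$. Pulling \eqref{eq:omega} back to the normalization of $C$ and comparing degrees, we find $K_Y\cdot C=0$. Thus $C$ lies in a fiber, and $E$ is supported on $F$.

We show that $E$ is a shifted sheaf, by an argument of \cite{BM}. Suppose $\cH^i\ne0$. Since $c_1(\cH^i)$ is a multiple of $F$, Riemann--Roch gives $\chi(\cH^i,\cH^i)=0$. By \eqref{eq:omega} and Serre duality,
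$$
\dim\Ext^1(\cH^i,\cH^i)=2\dim\Hom(\cH^i,\cH^i)\ge2.
$$
The spectral sequence
$$
E_2^{p,q}=\bigoplus_i\Ext^p(\cH^i,\cH^{i+q})\Longrightarrow\Ext^{p+q}(E,E)
$$
is concentrated in $0\le p\le2$, so the term $E_2^{1,0}$ survives. As $\Ext^1(E,E)$ has dimension two, only one $\cH^i$ is nonzero.

Now we use duality. From $\cO_x^\vee\simeq\cO_x[-2]$ we get $E^\vee\simeq E[-2]$, whence $2c_1(E)=0$. So $E$ is a shift of a simple sheaf with finite support, i.e., of $\cO_y$.

Let $a:W\to X$ and $b:W\to Y$ be as in Proposition~\ref{prop:point}, and write
$$
K_W=a^*K_X+A=b^*K_Y+B.
$$
The effective divisors $A$ and $B$ are numerically equivalent, and their supports are the exceptional loci of $a$ and $b$. Removing the common part leaves effective divisors $A'\equiv B'$ with no common component. Then
$$
A'^2=B'^2=A'\cdot B'\ge0,
$$
and negative definiteness of exceptional loci gives $A'=B'=0$. Thus $a$ and $b$ contract the same curves, and $X\simeq Y$.
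\end{proof}

\begin{exam}
It matters that the duality takes values in $\cO_X$. Let $(X,h)$ be a K3 surface of degree $12$ and Picard rank one, and $Y$ the moduli space of stable sheaves with Mukai vector $(2,h,3)$. Then $Y\not\simeq X$, and the universal bundle $\cE$ is the kernel of an equivalence \cite{Muk99}. It has rank two, so
$$
\cE^\vee\simeq\cE\otimes(L\boxtimes M), \qquad L\boxtimes M=(\det\cE)^{-1}.
$$
The computation in Proposition~\ref{prop:kernel} gives
$$
\Phi_{\cE}(E)^\vee\simeq M\otimes\Phi_{\cE}(E^\vee\otimes L)[2].
$$
Thus Theorem~\ref{theo:surf} fails for dualities with values in arbitrary line bundles.
\end{exam}

\section{Odd subdivisions}
\label{sect:odd}

Fix a smooth projective threefold $V$ and a finite morphism $f:V\to\bP^3$. Choose coordinates so that $f$ is \'etale over the torus-fixed point $o=(1:0:0:0)$. Let $N=\bZ^3$, and let $\sigma_o$ be the cone corresponding to $o$ in the fan of $\bP^3$. We refer to \cite{CLS} for toric geometry.

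Call a fan $\Sigma$ {\em admissible} if it arises from the fan of $\bP^3$ by a sequence of star subdivisions along rays in the interior of $\sigma_o$. It is then simplicial, and its toric variety $X_\Sigma$ is projective. Let $R$ be the set of primitive generators of its rays. Put
\begin{align*}
U_\Sigma&=\{x\in\bC^R : \{r : x_r=0\}\text{ lies in a cone of }\Sigma\},\\
G_\Sigma&=\ker\bigl((\bC^*)^R\to N\otimes\bC^*\bigr).
\end{align*}
The group $G_\Sigma$ is a torus, since $R$ generates $N$. The morphisms
$$
[U_\Sigma/G_\Sigma]\longrightarrow X_\Sigma\longrightarrow\bP^3
$$
are isomorphisms over $\bP^3\setminus\{o\}$. Set
$$
\cV_\Sigma=[U_\Sigma/G_\Sigma]\times_{\bP^3}V, \qquad V_\Sigma=X_\Sigma\times_{\bP^3}V.
$$
Since $f$ is \'etale over $o$, the stack $\cV_\Sigma$ is smooth. If $\Sigma$ is smooth, then $\cV_\Sigma=V_\Sigma$ is a smooth projective threefold birational to $V$.

A cone with primitive generators $e_1,e_2,e_3$ has {\em type} $\frac1n(a,b,c)$ if $\gcd(a,b,c,n)=1$ and $N$ is generated by $e_1,e_2,e_3$ and
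\begin{equation}
\label{eq:e}
e=\frac{ae_1+be_2+ce_3}{n}.
\end{equation}
The weights may be permuted, reduced modulo $n$, or multiplied by a common unit modulo $n$. The cone is smooth when $n=1$.

\begin{defi}
Let $\tau$ be a cone of type $\frac1n(a,b,c)$, where
$$
a,b,c>0, \qquad a+b+c=n, \qquad n\text{ is odd}.
$$
The star subdivision along the vector \eqref{eq:e} is an {\em odd subdivision}, with weights $(a,b,c)$.
\end{defi}

The linear form equal to $1$ on $e_1,e_2,e_3$ also equals $1$ on $e$. It is therefore integral, and $e$ is primitive. Solving \eqref{eq:e} for each $e_i$ shows that the three new cones have types
\begin{equation}
\label{eq:types}
\tfrac1a(-n,b,c),\qquad \tfrac1b(a,-n,c),\qquad \tfrac1c(a,b,-n).
\end{equation}

\begin{prop}
\label{prop:odd}
Let $\Sigma'$ be obtained from an admissible fan $\Sigma$ by an odd subdivision. Then $\cV_\Sigma\approx\cV_{\Sigma'}$.
\end{prop}

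The equivalence is the usual one from variation of GIT \cite{HL}, \cite{BFK}. The compatibility of such windows with parity was considered in the physics literature on orientifolds \cite{BH}.

\begin{proof}
The cone $\tau$ is singular, so it lies in $\sigma_o$, and $\Sigma'$ is admissible. Put $R'=R\cup\{e\}$ and $G=G_{\Sigma'}$. Let $U\subset\bC^{R'}$ be the open set of points $x$ such that $\{r:x_r=0\}$ is contained either in the set of generators of a cone of $\Sigma$, or in $\{e_1,e_2,e_3,e\}$. Consider the closed subsets
$$
S_-=U\cap\{x_e=0\}, \qquad S_+=U\cap\{x_{e_1}=x_{e_2}=x_{e_3}=0\}.
$$
Then $U\setminus S_+=U_{\Sigma'}$ and $U\setminus S_-=U_\Sigma\times\bC^*$. The torus $G$ acts transitively on the last factor with stabilizer $G_\Sigma$, so
$$
[(U\setminus S_-)/G]=[U_\Sigma/G_\Sigma].
$$

Relation \eqref{eq:e} defines a one-parameter subgroup $\lambda$ of $G$. It has weights
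$$
a,\ b,\ c,\ -n \qquad\text{on}\qquad x_{e_1},\ x_{e_2},\ x_{e_3},\ x_e,
$$
and weight zero on the other coordinates. These other coordinates are nonzero along $S_-\cup S_+$. Hence the fixed locus of $\lambda$ is $Z=S_-\cap S_+$, its attracting set for $\lambda$ is $S_-$, and its attracting set for $\lambda^{-1}$ is $S_+$. The weights on the determinants of the two normal bundles have absolute values $n$ and $a+b+c=n$.

The map $\bZ^{R'}\to N$ takes each cone of the toric variety $U$ into a cone of $\Sigma$. It thus defines a $G$-invariant morphism $U\to\bP^3$, which maps $S_\pm$ to $o$ and is smooth over $\bP^3\setminus\{o\}$. Therefore
$$
\widetilde U=U\times_{\bP^3}V
$$
is a smooth quasi-projective $G$-variety, and $\widetilde U\to U$ is \'etale over $S_\pm$. The preimages $\widetilde Z$ and $\widetilde S_\pm$ are disjoint unions of $\deg f$ copies of $Z$ and $S_\pm$. So Proposition~\ref{prop:window} applies to $\widetilde U$, for both $\lambda$ and $\lambda^{-1}$, with $\eta=n$.

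Since $n$ is odd, we may take
$$
I=\left\{-\tfrac{n-1}2,\ldots,\tfrac{n-1}2\right\}.
$$
As $I=-I$, the subgroups $\lambda$ and $\lambda^{-1}$ define the same subcategory $\cW_I$. The two restriction functors
$$
D^b(\cV_\Sigma)\longleftarrow\cW_I\longrightarrow D^b(\cV_{\Sigma'})
$$
are equivalences. Derived restriction to $\widetilde Z$ commutes with duals, and duals reverse weights. Hence $\cW_I$ is closed under duality. Restriction to an open substack also commutes with duals, so the composite equivalence is self-dual.
\end{proof}

\section{Threefolds}
\label{sect:three}

We need a cone that can be resolved by odd subdivisions in two ways. Call a ray {\em trivalent} if it lies in exactly three maximal cones. In a smooth complete three-dimensional fan, this means that the corresponding divisor is $\bP^2$.

\begin{prop}
\label{prop:23}
A cone of type $\frac1{23}(1,3,19)$ admits two smooth subdivisions, each obtained by a sequence of odd subdivisions, such that
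\begin{itemize}
\item the first has exactly four trivalent interior rays;
\item the second has exactly three.
\end{itemize}
\end{prop}

\begin{proof}
For odd $m\ge3$, write $T_m$ for the type $\frac1m(1,1,m-2)$. By \eqref{eq:types}, the subdivision with weights $(1,1,m-2)$ yields two smooth cones and one of type $T_{m-2}$; for $m=3$ all three are smooth. So $T_m$ is resolved by a chain of odd subdivisions, and exactly one of them has weights $(1,1,1)$.

We have
$$
17\cdot(1,3,19)\equiv(17,5,1)\pmod{23},
$$
so our cone admits odd subdivisions with weights $(1,3,19)$ and $(17,5,1)$. In each case we continue as follows, computing the singular cones from \eqref{eq:types}.

First resolution:
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|ll}
n&\text{weights}&\multicolumn{2}{c}{\text{new singular cones}}\\ \hline
23&(1,3,19)&\frac1{19}(1,3,15)=\frac1{19}(13,1,5),&\frac13(1,1,1)=T_3\\
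19&(13,1,5)&\frac1{13}(7,1,5),&\frac15(3,1,1)=T_5\\
13&(7,1,5)&\frac17(1,1,5)=T_7,&\frac15(2,1,2)=T_5
\end{array}
$$

Second resolution:
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|ll}
n&\text{weights}&\multicolumn{2}{c}{\text{new singular cones}}\\ \hline
23&(17,5,1)&\frac1{17}(11,5,1),&\frac15(2,2,1)=T_5\\
17&(11,5,1)&\frac1{11}(5,5,1)=T_{11},&\frac15(1,3,1)=T_5
\end{array}
$$
The identifications use multiplication by $13$ modulo $19$, by $3$ modulo $5$, and by $9$ modulo $11$. We finish by resolving the cones of type $T_m$, of which there are four in the first table and three in the second.

A newly inserted ray is trivalent. It remains so precisely when none of the three adjacent cones is subdivided later, i.e., when its weights are $(1,1,1)$. This happens once for each $T_m$ in the tables.
\end{proof}

By a {\em negative plane} in a smooth projective threefold $X$ we mean a divisor $D\simeq\bP^2$ whose normal bundle has negative degree. Let $\nu(X)$ be the number of negative planes.

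This number is finite. Indeed, suppose that distinct negative planes $D,D'$ both contain a curve $C$. Then $D\cdot C<0$ because $C\subset D$, while $D\cdot C>0$ because $D|_{D'}$ is a nonzero effective divisor on $\bP^2$. So negative planes are pairwise disjoint, and intersecting with lines in them shows that their classes are linearly independent.

\begin{theo}
\label{theo:three}
Let $V$ be a smooth projective threefold and $k\ge1$. There exist pairwise nonisomorphic smooth projective threefolds $X_0,\ldots,X_k$, birational to $V$, such that
$$
X_0\approx X_1\approx\cdots\approx X_k.
$$
\end{theo}

\begin{proof}
We first construct an admissible fan $\Sigma$ whose singular cones are exactly $k$ cones $\tau_1,\ldots,\tau_k$ of type $\frac1{23}(1,3,19)$.

Blow up torus-fixed points over $o$ until $\sigma_o$ contains at least $k$ maximal cones. Choose $k$ of them. In each, with generators $u_1,u_2,u_3$, subdivide along
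$$
w=20u_1+4u_2+23u_3.
$$
Since
$$
u_1+u_2+u_3=\tfrac1{23}(w+3u_1+19u_2),
$$
the cone spanned by $w,u_1,u_2$ has the required type. These are the $\tau_i$. Their proper faces are smooth, as the weights are prime to $23$.

Resolve the other maximal cones by the standard procedure \cite[\S 11.1]{CLS}: while one of them is singular, subdivide along a primitive lattice point of the half-open parallelepiped spanned by its generators. This lowers the multiplicities of the cones affected, so it terminates. Each such point lies in the relative interior of a singular cone other than the $\tau_i$. It therefore lies in the interior of $\sigma_o$ and outside every $\tau_i$. The result is the desired fan $\Sigma$.

For $0\le j\le k$, let $\Sigma_j$ be obtained by applying the first resolution of Proposition~\ref{prop:23} to $\tau_1,\ldots,\tau_j$ and the second to $\tau_{j+1},\ldots,\tau_k$. Put $X_j=V_{\Sigma_j}$. Repeated use of Proposition~\ref{prop:odd} gives $X_j\approx\cV_\Sigma$ for every $j$.

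It remains to distinguish the $X_j$. Let $d=\deg f$. The morphism
$$
\mu_j:X_j\longrightarrow V_\Sigma
$$
is an isomorphism over the complement $V^\circ$ of the $kd$ singular points. Its fibers over these points are unions of exceptional divisors, which are copies of the toric surfaces attached to the interior rays. The trivalent rays give planes, with normal bundle $\cO(-3)$ because $3e=e_1+e_2+e_3$. Thus exactly $d(4j+3(k-j))$ negative planes are exceptional.

Let $D$ be any other negative plane. If $D$ met an exceptional divisor, then $\mu_j$ would contract a curve in $D\simeq\bP^2$, and hence all of $D$. So $D\subset V^\circ$, and the number $\nu_0$ of such planes is independent of $j$. Therefore
$$
\nu(X_j)=\nu_0+d(3k+j),
$$
and these numbers are distinct.
\end{proof}

For $V=\bP^3$ and $f$ the identity, the $X_j$ are toric. Taking $V$ of general type gives examples of general type.

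\section{Mukai flops}
\label{sect:flop}

Let $X\dashrightarrow Y$ be a Mukai flop of smooth projective fourfolds, which need not be symplectic. Thus $X$ and $Y$ contain finitely many disjoint planes $P_i$ and $P_i'$, with normal bundles $\Omega^1_{\bP^2}$. These planes are contracted by birational morphisms to a common projective variety, and their blowups coincide:
$$
X\stackrel{p}{\longleftarrow}W\stackrel{q}{\longrightarrow}Y.
$$
The exceptional divisor is $E=\sum E_i$, where $E_i\subset P_i\times P_i'$ is the incidence divisor, of bidegree $(1,1)$. We have
$$
\cO_W(E)|_{E_i}=\cO(-1,-1), \qquad \omega_W=q^*\omega_Y(E).
$$
Consider the normal crossing variety
$$
Z=W\cup\bigcup_i(P_i\times P_i')\subset X\times Y,
$$
whose components meet along the $E_i$. A line bundle on $Z$ is determined by its restrictions to the components, since a gluing along $E_i$ is unique up to a scalar and can be rescaled on $P_i\times P_i'$.

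Kawamata \cite[\S 5]{Kaw} and Namikawa \cite{Nam} proved that $\cO_Z$ is the kernel of an equivalence. The conditions of Proposition~\ref{prop:crit} are checked on formal neighborhoods of the planes, so the number of planes plays no role. We need a twist of this kernel, one of those studied in \cite{ADM19}. Let $\cL$ be the line bundle on $Z$ with
$$
\cL|_W=\cO_W(E), \qquad \cL|_{P_i\times P_i'}=\cO(-1,-1).
$$

\begin{prop}
\label{prop:flop}
The functor $\Phi_{\cL}:D^b(X)\to D^b(Y)$ is a self-dual equivalence.
\end{prop}

\begin{proof}
For $m\ge1$ and $j>0$, Kodaira vanishing gives
$$
\rH^j(P_i,\Sym^mT_{P_i})=\rH^j(E_i,\cO(m,m))=0.
$$
Hence $\cO_{P_i}(1)$ and $\cO_{P_i'}(1)$ extend to line bundles $M$ and $M'$ on the formal completions of $X$ and $Y$ along these planes. For the same reason, a line bundle on the completion of $W$ along $E_i$ is determined by its restriction to $E_i$. It follows that $\cL\otimes(M\boxtimes M')$ is trivial on the completion of $Z$ along $P_i\times P_i'$. So
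$$
\Phi_{\cL}(\cO_x)\simeq\Phi_{\cO_Z}(\cO_x)\otimes M'^{-1}, \qquad x\in P_i.
$$
Tensoring with $M'^{-1}$ is an autoequivalence of the category of complexes supported on $P_i'$, and it commutes with tensoring with $\omega_Y$. For $x$ outside the planes, both functors give the skyscraper sheaf of the image of $x$. The conditions of Proposition~\ref{prop:crit} thus pass from $\Phi_{\cO_Z}$ to $\Phi_{\cL}$, which is an equivalence.

The variety $Z$ is Gorenstein of codimension four. Grothendieck duality for its inclusion identifies the right side of \eqref{eq:kernel} with the line bundle
$$
\cL^{-1}\otimes\omega_Z\otimes\pi_Y^*\omega_Y^{-1}
$$
on $Z$. By adjunction,
$$
\omega_Z|_W=\omega_W(E)=q^*\omega_Y(2E), \qquad
\omega_Z|_{P_i\times P_i'}=\cO(-2,-2),
$$
and $\omega_Y$ is trivial on $P_i'$. Hence $\omega_Z\otimes\pi_Y^*\omega_Y^{-1}\simeq\cL^{2}$, and Proposition~\ref{prop:kernel} applies.
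\end{proof}

\section{Hyperk\"ahler fourfolds}
\label{sect:hk}

\subsection*{Extended Mukai lattices}
Let $X$ be a projective hyperk\"ahler manifold of $K3^{[n]}$-type, $n\ge2$. Extend the Beauville--Bogomolov form to
$$
\widetilde\rH(X)=\bQ\alpha\oplus\rH^2(X,\bQ)\oplus\bQ\beta,
$$
where $\alpha,\beta$ are isotropic, orthogonal to $\rH^2$, of Hodge type $(1,1)$, and $(\alpha,\beta)=-1$. Choose $\delta\in\rH^2(X,\bZ)$ of square $2-2n$ and divisibility $2n-2$. Let $\Lambda_X\subset\widetilde\rH(X)$ be the lattice of vectors
$$
r\alpha+\Bigl(\ell+\frac{r\delta}2\Bigr)+
\Bigl(s+\frac{(\ell,\delta)}2+\frac{r(\delta,\delta)}8\Bigr)\beta,
\qquad r,s\in\bZ,\quad \ell\in\rH^2(X,\bZ).
$$
Since $(\ell,\delta)$ is even,
\begin{equation}
\label{eq:cap}
\Lambda_X\cap\rH^2(X,\bQ)=\rH^2(X,\bZ).
\end{equation}

Let $\mathrm{SH}(X)\subset\rH^*(X,\bQ)$ be the subalgebra generated by $\rH^2$. It is identified with the harmonic part of $\Sym^n\widetilde\rH(X)$, which is spanned over $\bC$ by the $n$th powers of isotropic vectors. This identification is graded, if $\alpha$, $\rH^2$, $\beta$ have degrees $0$, $2$, $4$ \cite{Tae}.

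\begin{prop} \cite{Tae}, \cite{Bec}
\label{prop:tb}
Let $\Phi:D^b(X)\to D^b(Y)$ be an equivalence between projective manifolds of $K3^{[n]}$-type. There is a Hodge isometry $\phi:\widetilde\rH(X)\to\widetilde\rH(Y)$ such that
\begin{itemize}
\item the cohomological transform of $\Phi$ maps $\mathrm{SH}(X)$ to $\mathrm{SH}(Y)$, and agrees there with $\pm\Sym^n\phi$;
\item $\phi(\Lambda_X)=\Lambda_Y$.
\end{itemize}
\end{prop}

The first assertion is due to Taelman and the second to Beckmann.

\begin{prop}
\label{prop:h2}
Let $X$ and $Y$ be projective manifolds of $K3^{[n]}$-type with $X\approx Y$. Then $\rH^2(X,\bZ)$ and $\rH^2(Y,\bZ)$ are Hodge isometric.
\end{prop}

\begin{proof}
Let $\phi$ be attached to a self-dual equivalence. Let $\theta_X$ be the isometry of $\widetilde\rH(X)$ that fixes $\alpha,\beta$ and acts by $-1$ on $\rH^2$. Then $\Sym^n\theta_X$ acts by $(-1)^j$ in degree $2j$. Put
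$$
\psi=\phi^{-1}\theta_Y\phi\,\theta_X.
$$
By Corollary~\ref{coro:sign}, $\Sym^n\psi$ is the identity on $\mathrm{SH}(X)$. So every isotropic vector of $\widetilde\rH(X)_{\bC}$ is an eigenvector of $\psi$. The isotropic cone is irreducible and spans, so $\psi$ is a scalar, necessarily $\pm1$.

Both $\theta_X$ and $\theta_Y$ have trace $-21$, which excludes $\psi=-1$. Thus $\phi$ identifies the $(-1)$-eigenspaces $\rH^2(X,\bQ)$ and $\rH^2(Y,\bQ)$. It is integral on them by \eqref{eq:cap}.
\end{proof}

When $n=2$ or $n-1$ is a prime power, the global Torelli theorem says that such a Hodge isometry forces $X$ and $Y$ to be birational \cite{Ver}, \cite[Cor.~9.9]{Mar}.

\subsection*{Birational models}
In dimension four we also have a description of birational maps.

\begin{prop} \cite{BHL}, \cite[Thms.~1.1, 1.2]{WW}
\label{prop:ww}
Every birational map between projective hyperk\"ahler fourfolds is a composite of Mukai flops, as in Section~\ref{sect:flop}, and an isomorphism.
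\end{prop}

\begin{theo}
\label{theo:hk}
Let $X$ and $Y$ be projective manifolds of $K3^{[2]}$-type. The following are equivalent:
\begin{itemize}
\item $X$ and $Y$ are birational;
\item there is a self-dual equivalence $D^b(X)\to D^b(Y)$.
\end{itemize}
\end{theo}

\begin{proof}
The first condition implies the second by Propositions~\ref{prop:ww} and \ref{prop:flop}. The converse follows from Proposition~\ref{prop:h2} and the Torelli theorem.
\end{proof}

\subsection*{Infinitely many partners}
Lesieutre \cite{Les} produced infinitely many Fourier--Mukai partners by moving the centers of blowups with birational maps. We use the same device.

\begin{theo}
\label{theo:inf}
For every $n\ge4$ there are infinitely many pairwise nonisomorphic smooth projective varieties of dimension $n$, any two of which are related by a self-dual equivalence.
\end{theo}

\begin{proof}
There is a projective hyperk\"ahler fourfold $X$ with $\Aut(X)$ finite and $\Bir(X)$ countably infinite. An example is the variety of lines on a very general cubic fourfold containing a cubic scroll \cite{HT10}, \cite[\S 5]{Ogu}.

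For each $g\in\Bir(X)$, fix a factorization as in Proposition~\ref{prop:ww}. Avoiding countably many proper closed subsets, choose $x\in X$ such that
\begin{itemize}
\item in each factorization, the successive images of $x$ avoid the flopped planes;
\item the points $g(x)$, for $g\in\Bir(X)$, are distinct.
\end{itemize}
Blowing up these successive images exhibits
$$
\Bl_x(X)\dashrightarrow\Bl_{g(x)}(X)
$$
as a composite of Mukai flops and an isomorphism. By Proposition~\ref{prop:flop}, $\Bl_x(X)\approx\Bl_{g(x)}(X)$.

The exceptional divisor of $\Bl_y(X)$ is the support of its unique effective canonical divisor. So an isomorphism $\Bl_y(X)\simeq\Bl_{y'}(X)$ descends to an automorphism of $X$ taking $y$ to $y'$. Since $\Aut(X)$ is finite, the $\Bl_{g(x)}(X)$ fall into infinitely many isomorphism classes.

For $n>4$, multiply by an abelian variety of dimension $n-4$ and apply Corollary~\ref{coro:prod}. The fourfold factor is recovered as the fiber of the Albanese map.
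\end{proof}

\section{Postscript on birationality}
\label{sect:post}

All our counterexamples to reconstruction are birational to one another. We have shown that $X\approx Y$ implies birationality for surfaces, for abelian varieties, and for manifolds of $K3^{[n]}$-type with $n=2$ or $n-1$ a prime power. The following questions remain unanswered.
\begin{itemize}
\item Does $X\approx Y$ always imply that $X$ and $Y$ are birational? We do not know this for Calabi--Yau threefolds.
\item Are birational manifolds of $K3^{[n]}$-type related by a self-dual equivalence when $n\ge3$? For the Mukai flop of $\bP^n$, the bundle $\omega_Z$ restricts to $\cO(-n,-n)$ on $\bP^n\times\bP^n$. The square root used in Proposition~\ref{prop:flop} therefore does not exist for odd $n$.
\item Can infinitely many nonisomorphic threefolds be related by self-dual equivalences?
\end{itemize}

\end{document}
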